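\documentclass[prd,tightenlines,nofootinbib,superscriptaddress,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}

\begin{document}

\title{Spontaneous separation of matter and antimatter in pairs of universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two universes created as an entangled pair have opposite charges, but both charges could be negligible. We show that gravity can make them large. A conserved charge carried by particles of mass $m$ survives annihilation and lowers the barrier that separates a small closed universe from the de Sitter regime. We compute the resulting distribution of charge in a semiclassical minisuperspace model with the tunnelling boundary condition. For a small cosmological constant $\Lambda$ and a broad class of charge symmetric initial states, almost every pair that crosses the barrier consists of a universe of matter and a universe of antimatter. None of Sakharov's conditions is needed. For a thermal initial state the charges are $\pm\pi/(2Gm\sqrt{\Lambda})$, whatever the temperature, and the separation is asymptotically complete from the origin.
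\end{abstract}

\maketitle

A partner universe offers a place for the antimatter that we do not see. The idea goes back to Sakharov \cite{Sakharov1967, Sakharov1980}, and Robles-P\'erez gave it a quantum cosmological form \cite{RP2017, RP2019}: the conjugate branches of the wave function of a closed de Sitter spacetime describe two entangled, expanding universes with conjugate matter contents. This balances the charge of one universe against that of the other, but it allows both to vanish. Other works obtain a nonzero charge from a further ingredient, such as ordinary baryogenesis in each universe \cite{Boyle2018, RP2020}, a local violation of CPT \cite{Chaichian2026}, or an interaction between universes \cite{Faizal2014}. Without one, the expectation expressed in Refs.~\cite{RP2020, RP2021} is that most universes are symmetric and that ours would be a fluctuation selected anthropically, a suggestion credited there to D\k{a}browski. To our knowledge the distribution of the charge has not been computed. Here we compute it and find the opposite behaviour: when the charge carriers are massive and can annihilate, almost all the pairs that reach the de Sitter regime are asymmetric.

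To see it, let us take a closed spacetime with metric
\be
ds^2 = dt^2 - a^2(t)\, d\Omega_3^2 ,
\ee
and cosmological constant $\Lambda = 3H^2$, in units with $\hbar = 2G/3\pi = 1$ and unit speed of light. The matter has an exactly conserved global charge\footnote{Gauss' law forbids a net gauge charge on the three sphere.} $Q$, and we treat it as a stable perfect fluid in local equilibrium, in the thermodynamic limit. Its total energy is a function $M(a;S,Q)$ of the scale factor, the total entropy and the charge, and it is even in $Q$ by CPT. The quantities $S$ and $Q$ are conserved momenta of the fluid \cite{Schutz1971, Brown1993}, so the Wheeler-DeWitt equation separates. With the factor ordering of Ref.~\cite{RP2017}, it reads in each sector
\beq
\frac{1}{a}\,\partial_a \left( a\, \partial_a \psi \right) + \omega^2 \psi = 0 , \label{WDW} \\
\omega^2 = H^2 a^4 - a^2 + 2 a M(a;S,Q) , \label{OM}
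\eeq
and the Friedmann equation is $(da/dt)^2 = \omega^2/a^2$.

We need two properties of the equation of state. The first is that the matter is conformal at high density. Thus $aM$ tends to a constant $E(S,Q)$ as $a \to 0$, and scale invariance gives
\be\label{EOS}
S = y\, s(x) , \quad y \equiv E^{3/4} , \quad x \equiv Q/y .
\ee
The function $s$ is even, continuous and concave on an interval $|x| \leq x_0$. It vanishes at $\pm x_0$, which are the states of zero temperature, and $s(x) = s_0 - x^2/2\kappa + o(x^2)$ near the origin, with a finite susceptibility $\kappa>0$. Hence, for some $c_0 > 0$,
\be\label{DEL}
c_0 x^2 \leq \Delta(x) \equiv s_0 - s(x) \leq s_0 |x|/x_0 .
\ee
The second property is that each unit of net charge costs a rest mass $m>0$, while the rest of the energy redshifts like radiation. Precisely, there is a constant $c \geq 1$ such that
\be\label{BND}
\max\{ E/c ,\, m|Q|a \} \leq a M \leq m|Q|a + c E .
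\ee

For instance, both properties hold for an ideal gas of Dirac fermions of mass $m$ in chemical equilibrium with neutral radiation. The first follows from the pressure of the massless gas, $11\pi^2\tau^4/180 + \mu^2\tau^2/6 + \mu^4/12\pi^2$, at temperature $\tau$ and chemical potential $\mu$. For the second, recall that $M$ is the least energy among all the occupation numbers with the given $S$ and $Q$. A fermion of comoving momentum $k$ contributes $\sqrt{k^2 + m^2a^2} \geq \max\{k, ma\}$ to $aM$, and there are at least $|Q|$ fermions, which gives the lower bound. A trial configuration with a Fermi sea of $|Q|$ particles and all the entropy in the radiation gives $aM \leq m|Q|a + c_1|Q|^{4/3} + c_2 S^{4/3}$, with numerical constants $c_1$ and $c_2$. The upper bound follows\footnote{The charged scalar of Ref.~\cite{RP2017}, supplied with a mass, a repulsive quartic coupling $\lambda$ and neutral radiation, gives another example in the mean field approximation. At large charge its condensate contributes to $aM$ the minimum over $r$ of $Q^2/2r^2 + m^2a^2r^2/2 + \lambda r^4/4$. Dropping the second or the third term gives the lower bounds in (\ref{BND}), and the trial value $r^2 = \min\{|Q|/ma, (Q^2/\lambda)^{1/3}\}$ gives the upper one. Here $\Delta$ is not quadratic at the origin, but that is only needed below for $\gamma<3/4$.} because $|Q| \leq x_0 y$ and $S \leq s_0 y$.

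Let us now form the pair. We label the states $|n\rangle$ of the matter by their values $E_n$ and $Q_n$ at small $a$, and denote by $|\bar n\rangle$ the CPT conjugate, which has the same energy and the opposite charge. The pairing of conjugate branches proposed in Refs.~\cite{RP2014, RP2017} corresponds to the state
\be\label{PAIR}
\Psi = \sum_n \sqrt{P_n}\; \psi_n(a_I)\, \psi_n^*(a_{II})\, |n\rangle_I |\bar n\rangle_{II} .
\ee
It solves (\ref{WDW}) in each universe and satisfies $(\hat Q_I + \hat Q_{II})\Psi = 0$. We impose the tunnelling boundary condition \cite{Vilenkin1986}, so $\psi_n$ has a unit flux incident from small $a$ and is purely outgoing at large $a$. The same is true of $\psi_n^*$ in terms of the time $t_{II} = -t_I$ of the partner. The reflected wave describes universes that recollapse, and we assume that these do not reappear.

At small $a$ the equation (\ref{WDW}) involves neither $H$ nor the charge. We therefore take weights $P_n$ that are independent of $H$ and depend only on $E_n$, so that no preference for charged states is put in by hand. Since there are $e^S$ states for each $E$ and $Q$, the distribution at birth is
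\be\label{P0}
dP_0 = f(y)\, dy\; \frac{e^{-y\Delta(x)}}{z(y)}\, dx ,
\ee
where $f$ is a probability density and $z(y)$ normalizes the second factor. For every energy it is peaked at $Q=0$. We leave $f$ arbitrary except for its tail,
\be\label{TAIL}
\ln f \simeq - \left( E/E_0 \right)^\gamma \equiv - b\, y^\alpha \qquad (E \to \infty) ,
\ee
where $\gamma>0$, $\alpha = 4\gamma/3$, $b = E_0^{-\gamma}$, and $\simeq$ means that the ratio of the two sides tends to one. The main example is $P_n \propto e^{-E_n/E_0}$, for which each universe alone is thermal, as happens for the instantons of Ref.~\cite{Barvinsky2006}. It has $\gamma = 1$, because the entropy only grows as $E^{3/4}$.

The probabilities for large universes are given by the outgoing flux \cite{Vilenkin1986}. If $\mathcal{T}$ is the transmission coefficient of (\ref{WDW}), the flux of (\ref{PAIR}) at large $a_I$ and $a_{II}$ defines the distribution\footnote{If only the observer's universe is required to cross the barrier, $\mathcal{T}^2$ becomes $\mathcal{T}$. The results for $\gamma < 3/2$ do not change, and $m$ becomes $m/2$ in (\ref{QT}).}
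\be\label{P1}
dP = \frac{1}{\mathcal{N}}\, \mathcal{T}^2\, dP_0 , \qquad \mathcal{N} = \int \mathcal{T}^2\, dP_0 .
\ee
It makes no reference to observers and it is even in $Q$. There is at most one barrier. Indeed, in terms of the density $\rho$ and the pressure $p$, the derivative of $\omega^2/a^2$ is $2a[H^2 - 2\pi^2(\rho + 3p)]$, and $\rho + 3p$ decreases as a stable fluid expands. The uniform WKB formula \cite{Kemble1935} then gives $\mathcal{T} = (1+e^{2I})^{-1}$ below the top of the barrier and $1/2 \leq \mathcal{T} \leq 1$ above it. In both cases\footnote{Only the exponent matters. Prefactors that are powers of $H$ would not affect any of the limits below.}
\be\label{WKB}
\frac{1}{2}\, e^{-2I} \leq \mathcal{T} \leq e^{-2I} , \quad I = \int_0^{1/H} \!\sqrt{(-\omega^2)_+}\; da ,
\ee
where $(A)_+ = \max\{A,0\}$. Equations (\ref{OM})--(\ref{WKB}) define the model. With no further approximation, we shall obtain the limit of (\ref{P1}) as $H \to 0$, with $f$ and the equation of state fixed.

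Let us first estimate the barrier. For the massless field of Ref.~\cite{RP2017} one has $aM = E$, so the barrier is blind to the charge and leaves its distribution at each energy as it was at birth. A mass changes this. Let us define
\be\label{QC}
Q_c = \frac{1}{3\sqrt{3}\, m H} = \frac{\pi}{2 G m \sqrt{\Lambda}} ,
\ee
so that $mQ_c$ is the mass of the Einstein static universe, the classical threshold for the recollapse of dust \cite{Eddington1930, Page2009}. With $v = \sqrt{3}Ha$, the bounds (\ref{BND}) give
\beq
W \leq 9H^2\omega^2 \leq W + 18\, c H^2 E , \label{W1} \\
W = v \left[ (v+2)(v-1)^2 - 2\left( 1 - |Q|/Q_c \right) \right] . \label{W2}
\eeq
They also give $\omega^2 \geq H^2a^4 - a^2 + 2E/c$. It follows that
\beq
I = 0 &\quad& \text{if } |Q| \geq Q_c \text{ or } E \geq c/8H^2 , \label{I1} \\
I \leq 1/3H^2 && \text{for all states.} \label{I2}
\eeq
Conversely, fix $0<\delta<1$ and suppose that $|Q| \leq (1-\delta) Q_c$ and $E \leq E_\delta \equiv \delta/48cH^2$. On the interval $1 - \sqrt{\delta}/2 \leq v \leq 1$ the bracket in (\ref{W2}) is at most $-5\delta/4$, and $v \geq 1/2$, so that $9H^2\omega^2 \leq -5\delta/8 + 3\delta/8 = -\delta/4$. Thus $|\omega| \geq \sqrt{\delta}/6H$ on a forbidden interval of $a$ of length $\sqrt{\delta}/2\sqrt{3}H$, and
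\be\label{I3}
I \geq \frac{\delta}{12\sqrt{3}\, H^2} .
\ee
A universe has therefore three ways of becoming large. It can be born with a charge of order $H^{-1}$, it can be born with an energy $E$ of order $H^{-2}$, or it can tunnel with an action of order $H^{-2}$.

To compare them we need the tails of $P_0$. That of the energy follows from (\ref{TAIL}),
\be\label{TE}
\ln P_0(E \geq \mathcal{E}) \simeq - (\mathcal{E}/E_0)^\gamma .
\ee
For the charge, let $q$ be large and write
\be\label{SCA}
|Q| = q\, \xi , \quad y = q^\sigma u , \quad \sigma = \max\left\{ 1, \frac{2}{\alpha+1} \right\} .
\ee
By (\ref{DEL}), $z(y)$ lies between $2x_0(1-e^{-s_0y})/s_0y$ and $2x_0$, so both $z$ and the Jacobian contribute only powers. The density (\ref{P0}) is then $\exp\{-q^\nu[\varphi(u,\xi) + o(1)]\}$, uniformly on compact sets of positive $u$ and $\xi$, with
\be\label{NU}
\nu = \alpha\sigma = \max\left\{ \frac{4\gamma}{3} , \frac{8\gamma}{4\gamma+3} \right\} ,
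\ee
and
\be\label{PHI}
\varphi = \left\{
\begin{array}{ll}
b u^\alpha + \xi^2/2\kappa u , & \alpha<1 , \\
b u + u\, \Delta(\xi/u) , \quad & \alpha = 1 , \\
b u^\alpha , & \alpha>1 .
\end{array} \right.
\ee
In the first line we have used that $x = q^{1-\sigma}\xi/u \to 0$ and $2 - \sigma = \nu$, and in the third that $y\Delta \leq s_0 q u = o(q^\nu)$. For $\alpha \geq 1$ the domain is restricted to $\xi \leq x_0 u$.

Only a compact part of the region $\xi \geq 1$ contributes to the integral. There $y \geq q/x_0$ is large, so the exponent in (\ref{P0}) is bounded above by $-q^\nu b u^\alpha/2$, and for $\alpha<1$ by $-q^\nu(bu^\alpha/2 + c_0\xi^2/u)$. In each case the function that multiplies $-q^\nu$ has compact sublevel sets in that region. Laplace's method then yields
\be\label{TQ}
\ln P_0(|Q| \geq q) \simeq - K q^\nu , \quad K = \min_{\xi \geq 1} \varphi > 0 .
\ee
For $\alpha \neq 1$ the minimum is attained only at $\xi = 1$ and $u = u_*$, where $u_* = (2\kappa\alpha b)^{-1/(\alpha+1)}$ if $\alpha<1$ and $u_* = 1/x_0$ if $\alpha>1$.

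We can now put the estimates together. The pairs with $|Q| \geq Q_c$ meet no barrier, so
\be\label{N1}
\mathcal{N} \geq \tfrac{1}{4} P_0(|Q| \geq Q_c) = e^{-K Q_c^\nu [1+o(1)]} .
\ee
The pairs with a larger charge are too rare at birth,
\be\label{UP}
\int_{|Q| \geq (1+\delta)Q_c} \!\!\mathcal{T}^2 dP_0 \leq e^{-K(1+\delta)^\nu Q_c^\nu [1+o(1)]} .
\ee
Those with a smaller charge either have $E > E_\delta$ or obey (\ref{I3}), so
\beq
\int_{|Q| \leq (1-\delta)Q_c} \!\!\mathcal{T}^2 dP_0 &\leq& e^{-(E_\delta/E_0)^\gamma [1+o(1)]} \nonumber \\
&& +\; e^{-\delta/(3\sqrt{3}H^2)} . \label{LOW}
\eeq
The two exponents in (\ref{LOW}) grow as $H^{-2\gamma}$ and $H^{-2}$, and those in (\ref{N1}) and (\ref{UP}) grow as $H^{-\nu}$. Hence (\ref{LOW}) is negligible if $\nu < \min\{2\gamma, 2\}$, which by (\ref{NU}) is the condition
\be\label{WIN}
1/4 < \gamma < 3/2 .
\ee
In that range, and for every $0<\delta<1$, we obtain
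\be\label{MAIN}
P\left( \left| \frac{|Q|}{Q_c} - 1 \right| \geq \delta \right) \leq e^{-K[(1+\delta)^\nu - 1] Q_c^\nu [1+o(1)]} .
\ee
Therefore, with a probability that tends to one as $H \to 0$, the two universes have the charges
\be\label{RES}
Q_I = -Q_{II} \simeq \pm \frac{\pi}{2Gm\sqrt{\Lambda}} ,
\ee
and the two signs are equally likely. A distribution that was peaked at zero has split into two narrow peaks. Their position is independent of $\gamma$, of $E_0$ and of every feature of the equation of state except $m$. The last step used only the tails (\ref{TE}) and (\ref{TQ}), so (\ref{RES}) also holds for any other even distribution at birth that has such tails with $\nu < \min\{2\gamma,2\}$.

The end points of (\ref{WIN}) cannot be moved outwards. By (\ref{I1}) and (\ref{I2}),
\be
4\mathcal{N} \geq \max\left\{ P_0(E \geq c/8H^2) ,\; e^{-4/(3H^2)} \right\} ,
\ee
so $-\ln\mathcal{N}$ is at most of order $H^{-\min\{2\gamma,2\}}$. The weight of $|Q| \geq \delta Q_c$ is bounded by (\ref{TQ}), with an exponent of order $H^{-\nu}$. For $\gamma<1/4$ or $\gamma>3/2$ one has $\nu > \min\{2\gamma,2\}$, and then $Q/Q_c \to 0$ in probability.

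For $\gamma \geq 3/2$, however, the asymmetry does not disappear, because charge also makes tunnelling easier. Let us define
\be
g(\epsilon) = \int_0^1 \! \left[ \sqrt{r^2 - r^4} - \sqrt{(r^2 - r^4 - 2\epsilon r)_+} \right] dr .
\ee
The integrand divided by $\epsilon$ is bounded by $2/\sqrt{1-r^2}$ and tends to $1/\sqrt{1-r^2}$ as $\epsilon \to 0$. Hence $g(\epsilon) \leq \pi\epsilon$, and $g(\epsilon) \simeq \pi\epsilon/2$ by dominated convergence. From (\ref{BND}) and the inequality $\sqrt{(A-B)_+} \geq \sqrt{A_+} - \sqrt{B}$, valid for $B \geq 0$, we have
\be\label{I4}
0 \leq \frac{1/3 - g(m|Q|H)}{H^2} - I \leq \frac{\sqrt{2c}\; y^{2/3}}{H} .
\ee
Let us use (\ref{SCA}) again, now with $q = H^{-1/(\alpha-1)}$, so that $q/H = q^\alpha$. The right hand side of (\ref{I4}) is then of order $q^{\alpha - 1/3}$. If $\gamma > 3/2$, then $qH \to 0$, and up to a constant factor the weight $\mathcal{T}^2 dP_0$ has the exponent
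\be\label{PHI2}
- q^\alpha \left[ b u^\alpha - 2\pi m\, \xi + o(1) \right] , \quad 0 \leq \xi \leq x_0 u .
\ee
Large values of $u$ do not contribute, because $g \leq \pi\epsilon$ limits the gain to be linear in $u$. The bracket has a single minimum, at $\xi = x_0u$ and $\alpha b u^{\alpha-1} = 2\pi m x_0$. Therefore, again with a probability that tends to one,
\be\label{QT}
Q_I = -Q_{II} \simeq \pm\, x_0 \left( \frac{3\pi m x_0 E_0^\gamma}{2\gamma H} \right)^{\frac{3}{4\gamma-3}} .
\ee
This is smaller than $Q_c$, but it also diverges as $H \to 0$. For $\gamma = 3/2$ the bracket in (\ref{PHI2}) becomes $bu^2 - 4g(m\xi)$. It is negative for small $\xi = x_0u>0$, so all its minima have $\xi = x_0u > 0$, and $|Q|$ is of order $Q_c$. The charge is thus macroscopic for every $\gamma > 1/4$.

Let us next ask how much antimatter accompanies it. In the range (\ref{WIN}), with $\gamma \neq 3/4$, take $q = Q_c$ in (\ref{SCA}). On the set $\xi \geq 1-\delta$, $|u - u_*| \geq \epsilon$, the minimum of $\varphi$ exceeds $K$ once $\delta$ is small enough. This set is negligible compared with (\ref{N1}), so (\ref{MAIN}) implies $u \to u_*$ in probability. For $1/4<\gamma<3/4$ it means that $x \to 0$ and
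\be\label{ETA}
\frac{|Q|}{S} \simeq \frac{1}{s_0 u_*}\; Q_c^{-\frac{3-4\gamma}{3+4\gamma}} .
\ee
These universes begin in a hot big bang with a slight excess of one species, which is left over after annihilation.

For $3/4<\gamma<3/2$ it means instead that $|x| \to x_0$, and we have just found the same limit for $\gamma \geq 3/2$. Then $S/|Q| = s(x)/|x| \to 0$. In the Dirac gas every mode of the minority species has an occupation $n_k \leq 1/2$, and by concavity its entropy is at least $2 n_k \ln 2$. The total number $\bar N$ of minority particles therefore satisfies
\be\label{NBAR}
\sup_a \frac{\bar N(a)}{|Q|} \leq \frac{S}{2 \ln 2\; |Q|} \longrightarrow 0 \qquad (\gamma > 3/4) ,
\ee
in probability. For all these states, the thermal ones included, one universe holds the matter and the other holds the antimatter at every value of the scale factor. This is the separation at the origin that was conjectured in Ref.~\cite{RP2017}.

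The matter has violated neither the conservation of charge nor C or CP, and it has never left equilibrium. There is no conflict with Sakharov's argument \cite{Sakharov1967}, which constrains the mean value $\langle Q_I \rangle$, and that is zero here. The symmetry is broken spontaneously in each universe and it is exact for the pair. It was already known that dust and radiation lower the cosmological barrier \cite{Barros2007, Correa2009}, and that conditioning on a rare symmetric event can break a particle-hole symmetry in statistical mechanics \cite{Baek2017}. The new point is that annihilation makes the amount of dust proportional to $|Q|$, and that a large charge is less rare than the radiation needed to do the same work.

Annihilation does not have to be perfect. Suppose that it leaves at most $YS$ relic particles and antiparticles, with $S$ the initial entropy, so that $|Q|$ is replaced by $|Q| + YS$ in the upper bound of (\ref{BND}). Take $3/4<\gamma<3/2$, for which $K = b x_0^{-\alpha}$, and a state with $|Q| \leq (1-2\delta)Q_c$. If $YS \leq \delta Q_c$, the estimate (\ref{LOW}) applies as before. Otherwise $y > \delta Q_c/Ys_0$, which by (\ref{TAIL}) is negligible compared with (\ref{N1}) whenever $\delta > Ys_0/x_0$. Hence (\ref{RES}) holds up to a relative error $2Ys_0/x_0$. For nucleons, $Y$ is of order $10^{-19}$ \cite{Kolb1990}.

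The result also survives if one asks for flatter universes. Let us keep only the pairs whose curvature parameter, $|\Omega_K| = (da/dt)^{-2}$, never exceeds a given value $1/w$, that is, those with $\omega^2 \geq w a^2$ for all $a$. After division by $1+w$, this is the condition of no barrier with $H^2$ and $M$ divided by $1+w$. The steps (\ref{W1})--(\ref{MAIN}) go through, and the last term of (\ref{LOW}) is absent because tunnelling is excluded. Therefore,
\be\label{FLAT}
Q_I = -Q_{II} \simeq \pm (1+w)^{3/2}\, Q_c \quad \text{for all } \gamma>1/4 .
\ee
In these ensembles a nearly flat universe is almost surely asymmetric, although flatness is a property of the geometry alone.

Let us finally say what the model does not establish. It leaves out inhomogeneities, black holes and stable neutral massive particles, which could supply the rest mass without any charge, as well as the creation of particles under the barrier \cite{Levkov2002}. The tail (\ref{TAIL}) is an assumption on the initial state. The tunnelling condition is essential, since a weight of the Hartle-Hawking type \cite{Hartle1983} reverses the sign of $I$ in (\ref{WKB}) and penalizes the rest mass.

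Nor do we claim to have derived the observed baryon asymmetry. If $H$ is an inflationary scale, the charge is later diluted and is subject to the known constraints on asymmetries that precede inflation \cite{Krnjaic2016, Murai2023}. If $\Lambda$ has its present value, $1.1\times10^{-52}\,\text{m}^{-2}$, and $m$ is the mass of the proton, then (\ref{RES}) gives $|Q| \approx 1.2\times10^{80}$, essentially Eddington's number. Such a universe would linger near the Einstein radius, however, whereas the bounds on the curvature \cite{Planck2020} require ours, if it is closed, to be at least a thousand times more massive. The appropriate comparison is then with (\ref{FLAT}), where the flatness is an input. Within the model, the absence of antimatter needs no explanation beyond that of the flatness. Whether this remains true with dark matter and perturbations is the next question. If it does, Eq.~(\ref{ETA}) would make the baryon to entropy ratio a probe of the state in which the pair was born, complementary to the imprints sought in the CMB \cite{RP2017, Chen2025}.

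\end{document}
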